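\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minimal generators via perfect matchings]{Minimal generators of toric ideals of graphs via perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M25, 05C25, 05C38, 05C70}

\begin{abstract}
We give a short, self-contained proof of the theorem of Reyes, Tatakis and Thoma that describes the minimal binomials of the toric ideal $I_G$ of a graph $G$. Their descriptions of the primitive and the indispensable binomials are obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ and a set $A=\{{\bf a}_1,\ldots,{\bf a}_m\}$ of nonzero vectors in $\mathbb N^n$. Grade $K[x_1,\ldots,x_m]$ by giving $x_i$ the degree ${\bf a}_i$. By a \emph{binomial} we mean a difference of two monomials of the same degree. The binomials span the \emph{toric ideal} $I_A$, see \cite{St}, and its binomial generating sets are the Markov bases of algebraic statistics \cite{DS}.

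Three kinds of binomials concern us. A binomial is \emph{minimal} if some minimal system of binomial generators of $I_A$ contains it. It is \emph{indispensable} if every such system contains it up to a nonzero scalar. A nonzero binomial $M-N$ is \emph{primitive} if no other nonzero binomial $M'-N'$ has $M'\mid M$ and $N'\mid N$; in that case $M$ and $N$ are coprime.

The toric ideal of a graph is generated by the binomials of its even closed walks \cite{Vi}. Ohsugi and Hibi found a necessary condition for such a binomial to be primitive \cite{OH1}, and determined the even cycles whose binomials are indispensable \cite{OH2}. Reyes, Tatakis and Thoma \cite{RTT} described all three kinds of binomials for an arbitrary graph. Their main result, the description of the minimal ones \cite[Theorem 4.13]{RTT}, has become a standard tool, see \cite{B,GMT,Ta,TT}. We know of no proof of it other than the original one. Its harder direction first classifies, by a minimal counterexample, the minimal walks whose positive term properly divides that of the given walk $w$. It then passes to a class of walks equivalent to $w$, and minimizes over this class the length of an expression in a fixed system of generators.

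Our aim is to replace this by a direct argument. We show that every monomial in the degree of $w$ is a perfect matching of a polygon with chords. The shortest chord of such a matching is crossed by a second one, and the two can be exchanged for two sides of the polygon. It follows by induction that each monomial has a sign, and this sign separates the two terms of the binomial of $w$. No auxiliary walks have to be classified, and no system of generators is chosen.

Several ingredients are known, although we prove everything that we use. Lemma \ref{fiber} is the fiber criterion of Charalambous, Katsabekis and Thoma \cite{CKT}; for the form with common variables see also \cite{CKM}. The property of primitive walks in Lemma \ref{halves} is due to Ogawa, Hara and Takemura \cite[Section 3.2]{OHT}. The monomials in Propositions \ref{nec1} and \ref{nec2} come from identities in \cite{RTT}, where reversal of a closed subwalk is used to treat bridges. An innermost chord is also chosen in \cite{RTT}. Garc\'ia-Marco, M\'arquez-Corbella and Tatakis \cite[Section 3]{GMT} use a shortest chord much as we do in Proposition \ref{short}, in an argument that takes the theorem of \cite{RTT} as an input. Splitting vertices to turn subgraphs with prescribed degrees into matchings is a classical device. What we add is the reduction to the polygon (Proposition \ref{unfold}), the reformulation in Lemma \ref{twoF4}, and the sign argument.

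Section 2 sets up the notation and the fiber criterion. Section 3 treats primitive walks. Section 4 proves the main result, Theorem \ref{minimal}, and deduces the description of the indispensable binomials.

\section{Toric ideals of graphs}

Throughout, $G$ is a finite simple graph. Its edges are the variables, the edge $\{u,v\}$ has degree $u+v$ in the free abelian group on the vertices, and $I_G$ is the resulting toric ideal. A monomial is thus a multiset of edges, and its degree records how often each vertex is covered.

Let $w=(v_1,\ldots,v_{2q},v_1)$ be an even closed walk, and put $e_i=\{v_i,v_{i+1}\}$, with indices modulo $2q$. Its binomial is $B_w=E^+-E^-$, where
\[
E^+=e_1e_3\cdots e_{2q-1},\qquad E^-=e_2e_4\cdots e_{2q}.
\]
We call $w$ \emph{primitive} if $B_w$ is, and write ${\bf w}$ for the subgraph of $G$ traced out by $w$.

We picture the indices as the corners of a polygon and call them \emph{positions}. The position $i$ carries the vertex $v_i$, and the \emph{side} $\{i,i+1\}$ carries the edge $e_i$. This traversal of $e_i$ is \emph{positive} for odd $i$ and \emph{negative} for even $i$. If $w$ is primitive, then $E^+$ and $E^-$ are coprime, so every edge of ${\bf w}$ has just one sign.

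The \emph{fiber} $\mathcal F_w$ is the set of monomials of degree $v_1+\cdots+v_{2q}$. Let $\sim$ be the equivalence relation on $\mathcal F_w$ generated by having a variable in common.

\begin{lemma}\label{fiber}
Let $w$ be an even closed walk.
\begin{enumerate}
\item $B_w$ is minimal if and only if $E^+\not\sim E^-$.
\item If $B_w$ is minimal, then it is primitive.
\item A minimal $B_w$ is indispensable if and only if $\mathcal F_w=\{E^+,E^-\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathfrak m$ be the ideal of the variables. Since the binomials span $I_G$, the graded Nakayama lemma shows that $B_w$ is minimal exactly when $B_w\notin\mathfrak mI_G$. In the degree of $B_w$, the space $\mathfrak mI_G$ is spanned by the differences of monomials with a common variable. So it consists of the polynomials whose coefficients sum to zero on each class of $\sim$.

(2) If $M-N\neq 0,B_w$ is a binomial with $M\mid E^+$ and $N\mid E^-$, then $NE^+/M$ has a variable in common with both $E^+$ and $E^-$.

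(3) If $\mathcal F_w=\{E^+,E^-\}$, then $B_w$ spans $I_G$ in its degree and is not in $\mathfrak mI_G$, so no system of binomial generators can avoid it. If $\mathcal F_w$ has a third element $M$, then $B_w=(E^+-M)+(M-E^-)$. Hence the binomials other than $\pm B_w$ generate $I_G$, and they contain a minimal system.
\end{proof}

\section{Primitive walks of graphs}

A vertex is \emph{repeated} if it is carried by more than one position. If $v_i=v_j$ with $i<j<i+2q$, we call the closed walks $(v_i,\ldots,v_j)$ and $(v_j,\ldots,v_{i+2q})$ the \emph{halves} of $w$ at this vertex. Suppose that $j-i$ is odd and that we traverse the first half backwards. For $i\le k\le j$ the vertex at position $k$ moves to position $i+j-k$, and for $i\le k<j$ the edge $e_k$ becomes the edge with index $i+j-1-k$. Therefore:
\begin{itemize}
\item[(R)] Reversing a half of odd length preserves $B_w$ and changes the parity of every position on that half.
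\end{itemize}

\begin{lemma}\label{halves}
In a primitive walk a repeated vertex is visited exactly twice, at positions of opposite parity, and the two halves at it have no other vertex in common.
\end{lemma}

\begin{proof}
A half of even length would have a binomial of smaller degree whose terms divide $E^+$ and $E^-$. This binomial is nonzero because $E^+$ and $E^-$ are coprime, which contradicts primitivity. So any two visits to a vertex have opposite parity, and there are at most two. If a second vertex lay on both halves, then (R) would give a primitive walk visiting it at two positions of equal parity.
\end{proof}

Recall that the \emph{blocks} of a graph are its maximal connected subgraphs having no cut vertex of their own. Following \cite{RTT}, a vertex is a \emph{sink} of a block of ${\bf w}$ if two traversals of edges of that block meet at it and have the same sign.

\begin{lemma}\label{blocks}
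Let $w$ be a primitive walk.
\begin{enumerate}
\item Each block of ${\bf w}$ is a cycle traversed once or a cut edge traversed twice.
\item The repeated vertices, the cut vertices and the sinks coincide. Each of them lies in exactly two blocks and is a sink of both.
\item Two different blocks lie in different halves at some repeated vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Count each edge as often as it is traversed. By Lemma \ref{halves}, at each repeated vertex every block lies within one half, so no vertex has degree more than two in a block. A block is therefore a cycle traversed once, or else a cut edge, which a closed walk must traverse twice. In both cases all its degrees equal two.

Hence a vertex $v_k$ visited once lies in a single block, where its edges $e_{k-1},e_k$ have opposite signs. A repeated vertex $v_i=v_j$ lies in two blocks, with edges $e_i,e_{j-1}$ in one and $e_{i-1},e_j$ in the other. The two edges of each pair have the same sign, as $j-i$ is odd.

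Finally, two different blocks are separated by a cut vertex $v$, and the components of ${\bf w}-v$ are the two halves with $v$ deleted.
\end{proof}

These two lemmas are all that Section 4 needs. A few more lines give the description of the primitive walks in \cite[Theorem 3.1]{RTT}.

\begin{theorem}\label{primitive}
For an even closed walk $w$ of length at least four, primitivity is equivalent to the following three conditions together:
\begin{enumerate}
\item the blocks of ${\bf w}$ are cycles and cut edges;
\item only cut edges are traversed more than once, and they are traversed twice;
\item each cut vertex lies in just two blocks and is a sink of each.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{blocks} gives necessity. Assume (1)--(3), and regard the $2q$ traversals as the edges of a multigraph. Its cycles are exactly its blocks, a cut edge being a cycle of length two. A cut vertex meets two positive and two negative edges, so by (3) the positive ones lie in one block and the negative ones in the other. In particular both traversals of a cut edge have the same sign, and $E^+,E^-$ are coprime.

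Let $M-N$ be a nonzero binomial with $M\mid E^+$ and $N\mid E^-$. All degrees in $MN$ are even, so $MN$ is an edge-disjoint union of cycles, that is, of blocks. As $M$ and $N$ cover a cut vertex equally often, $MN$ contains both blocks at that vertex or neither. By connectedness it contains every block, and $M-N=B_w$.
\end{proof}

\section{Minimal and indispensable binomials of graphs}

We first recall the notions of \cite{RTT} and locate them on the polygon.

\begin{definition}
Let $w$ be a primitive walk. It is \emph{strongly primitive} if no edge of a cyclic block joins two sinks. A \emph{chord} of $w$ is an edge of $G$ that joins two vertices of ${\bf w}$ but is not an edge of ${\bf w}$. A chord $\{x,y\}$ is a \emph{bridge} if $x\in B$ and $y\in B'$ for some blocks $B\ne B'$ of ${\bf w}$.
\end{definition}

By Lemma \ref{blocks}, a chord is a bridge exactly when, at some repeated vertex, it has one end on each half. In particular a chord through a repeated vertex is a bridge. Any other chord therefore joins two well-defined positions $i,j$, and we denote it by $[i,j]$.

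\begin{definition}
A chord $[i,j]$ that is not a bridge is \emph{even} if $j-i$ is odd, and \emph{odd} if $j-i$ is even. (The names refer to the two closed walks into which it cuts $w$.) Two odd chords \emph{cross effectively} if they can be written as $[i,j]$ and $[k,l]$ with $i<k<j<l<i+2q$ and $k-i$ odd. An $F_4$ of $w$ is a cycle $(e,f,e',f')$ made of two such chords $f,f'$ and two edges $e,e'$ of $w$ of the same sign, which we call the \emph{sign} of the $F_4$. Chords that cross effectively without forming an $F_4$ are said to cross \emph{strongly effectively}.
\end{definition}

Two effectively crossing chords cut the polygon into four arcs of odd length. They form an $F_4$ exactly when two opposite arcs are single sides. So every $F_4$ consists of odd chords $[i,j]$ and $[i+1,j+1]$, with $i<j<i+2q$, and the edges $e_i,e_j$.

\begin{definition}
A third odd chord \emph{crosses} this $F_4$ if it joins one of the positions $i+1,\ldots,j$ to one of the positions $j+1,\ldots,i+2q$.
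\end{definition}

\begin{lemma}\label{twoF4}
Let $w$ be a primitive walk of length at least six in which no two odd chords cross strongly effectively. Then some odd chord crosses an $F_4$ if and only if some chord lies in both a positive and a negative $F_4$.
\end{lemma}

\begin{proof}
An odd chord $[i,j]$ can form an $F_4$ only with $[i+1,j+1]$ or with $[i-1,j-1]$. These two pairs of positions differ because $2q\ge6$, and they give opposite signs. If both are chords, then $[i-1,j-1]$ crosses the $F_4$ of $[i,j]$ and $[i+1,j+1]$.

Conversely, let an odd chord $g$ cross the $F_4$ of $[i,j]$ and $[i+1,j+1]$. One of these two chords has ends of the parity opposite to those of $g$, and $g$ crosses it effectively. By hypothesis it forms with $g$ a second $F_4$, necessarily of the other sign.
\end{proof}

We turn to the necessary conditions. For $i<j$ with $j-i$ odd, put
\[
P(i,j)=e_{i+1}e_{i+3}\cdots e_{j-2}.
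\]
The corresponding sides pair off the positions strictly between $i$ and $j$. This monomial divides $E^+$ for even $i$ and $E^-$ for odd $i$, and it equals $1$ only if $j=i+1$.

\begin{proposition}\label{nec1}
If $B_w$ is minimal, then $w$ is strongly primitive and all its chords are odd.
\end{proposition}

\begin{proof}
The walk is primitive by Lemma \ref{fiber}. Moreover:
\begin{itemize}
\item[$(*)$] No edge $f$ of $G$ joins the vertices at two nonconsecutive positions $i<j$ of opposite parity.
\end{itemize}
Indeed, $fP(i,j)P(j,i+2q)\in\mathcal F_w$ would have a variable in common with both $E^+$ and $E^-$. This excludes even chords.

A bridge has one end on some half and the other end off that half. By (R), either $w$ or the walk with this half reversed violates $(*)$, although both have the binomial $B_w$.

If an edge $e_k$ of a cyclic block joins two sinks, then $v_k$ and $v_{k+1}$ are repeated. Their other two positions have opposite parity by Lemma \ref{halves}, and are not consecutive because $e_k$ is traversed only once. This again violates $(*)$.
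\end{proof}

\begin{proposition}\label{nec2}
If $B_w$ is minimal, then no two odd chords cross strongly effectively, and no odd chord crosses an $F_4$.
\end{proposition}

\begin{proof}
Let $f=[i,j]$ and $f'=[k,l]$ cross effectively, with $i<k<j<l<i+2q$. Then $\mathcal F_w$ contains
\begin{equation}\label{cross}
ff'\cdot P(i,k)P(j,l)\cdot P(k,j)P(l,i+2q).
\end{equation}
Here $P(i,k)P(j,l)$ divides one term of $B_w$, and $P(k,j)P(l,i+2q)$ divides the other. If $f,f'$ do not form an $F_4$, then neither product is $1$, and so $E^+\sim E^-$.

If an odd chord crosses an $F_4$, then there are three chords, so $q\ge3$. By Lemma \ref{twoF4}, some chord $f$ lies in a positive $F_4$, say $(a,f,a',f')$, and in a negative one, say $(b,f,b',f'')$. Since $q\geq 3$,
\[
E^+\ \sim\ \frac{E^+}{aa'}\,ff'\ \sim\ \frac{E^-}{bb'}\,ff''\ \sim\ E^-.
\]
Both cases contradict Lemma \ref{fiber}.
\end{proof}

The converse rests on the next two propositions. The first is immediate when $w$ is a cycle, and it reduces the general case to that one.

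\begin{proposition}\label{unfold}
Let $w$ be strongly primitive and without bridges. Then every $M\in\mathcal F_w$ is the product of a set of sides and chords that covers each position exactly once.
\end{proposition}

\begin{proof}
The monomial $M$ consists of edges and chords of $w$, and it covers each vertex as often as $w$ visits it. Let $v=v_i=v_j$ be repeated, with $i<j<i+2q$, and put $U=\{v_{i+1},\ldots,v_{j-1}\}$. As there are no bridges, no chord contains $v$, and every edge or chord of $w$ that leaves $U$ ends at $v$. Now $M$ covers the vertices of $U$ a total of $j-i-1$ times, which is an even number. So of the two edges of $M$ at $v$, both or neither go to $U$, and hence they lie in the same block. If this block is a cycle they are distinct, because a squared edge would join two repeated vertices, that is, two sinks. Thus the edges of $M$ at $v$ are either $e_i,e_{j-1}$ or $e_{i-1},e_j$.

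Take all sides and chords whose edges divide $M$. By what we have just shown, they cover $i$ and $j$ once each. They also cover once the position of each nonrepeated vertex. At every vertex they carry the same edges as $M$, with the same multiplicities, so their product is $M$.
\end{proof}

\begin{proposition}\label{short}
Let $w$ be strongly primitive with all chords odd. Then every $M\in\mathcal F_w$ other than $E^+$ and $E^-$ contains two chords that cross effectively.
\end{proposition}

\begin{proof}
View $M$ as a perfect matching of the positions, by Proposition \ref{unfold}. The only perfect matchings by sides give $E^+$ and $E^-$, so $M$ contains a chord. Among its chords choose $f=[i,j]$, with $1\le i<j\le2q$, such that $j-i$ is least. Let $k$ be the first position after $i$ that lies on a chord of $M$, and call that chord $f'$. The positions between $i$ and $k$ are paired off by sides, so $k-i$ is odd. As $j-i$ is even, we get $i<k<j$. By the choice of $f$, the other end of $f'$ is not among $i,\ldots,j$. Hence $f$ and $f'$ cross effectively.
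\end{proof}

\begin{theorem}[{\cite[Theorem 4.13]{RTT}}]\label{minimal}
The binomial $B_w$ of an even closed walk $w$ is minimal if and only if the following conditions hold:
\begin{enumerate}
\item $w$ is strongly primitive;
\item every chord of $w$ is odd;
\item no two chords cross strongly effectively;
\item no odd chord crosses an $F_4$ of $w$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by Propositions \ref{nec1} and \ref{nec2}. Assume that they hold. If $q=2$, then $B_w$ is a nonzero quadric, and it is minimal because $I_G$ contains no linear form. So let $q\ge3$.

The edges of $w$ already have signs. Give each chord that lies in an $F_4$ the sign of that $F_4$; this is unambiguous by Lemma \ref{twoF4}. We claim that in every $M\in\mathcal F_w$ all the variables have one and the same sign, and we use induction on the number of chords in $M$. The claim is clear for $E^+$ and $E^-$. Any other $M$ contains two effectively crossing chords $f,f'$ by Proposition \ref{short}, and by (3) they form an $F_4$, say $(e,f,e',f')$. The monomial $Mee'/(ff')$ lies in $\mathcal F_w$ and has fewer chords, so all its variables have the sign of $e$ and $e'$. This is also the sign of $f$ and $f'$, which proves the claim.

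Thus every monomial of $\mathcal F_w$ has a sign, and monomials with a common variable have the same sign. Since $E^+$ is positive and $E^-$ is negative, $E^+\not\sim E^-$. By Lemma \ref{fiber}, $B_w$ is minimal.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.14]{RTT}}]\label{indispensable}
The binomial $B_w$ of an even closed walk $w$ is indispensable if and only if $w$ is strongly primitive, every chord of $w$ is odd, and no two chords cross effectively.
\end{theorem}

\begin{proof}
An indispensable binomial is minimal, so Proposition \ref{nec1} gives the first two conditions. An effective crossing would put a third monomial \eqref{cross} in $\mathcal F_w$, contrary to Lemma \ref{fiber}. Conversely, under the three conditions Proposition \ref{short} gives $\mathcal F_w=\{E^+,E^-\}$. These two monomials are coprime, so $B_w$ is indispensable by Lemma \ref{fiber}.
\end{proof}

\begin{example}
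Let $w$ be a hexagon with the chords $f=[1,3]$ and $f'=[2,4]$, which form a positive $F_4$ with $e_1$ and $e_3$. The fiber consists of the positive monomials $e_1e_3e_5$ and $ff'e_5$ and the negative monomial $e_2e_4e_6$. So $B_w$ is minimal but not indispensable. Now add the chord $f''=[3,5]$. Conditions (1)--(3) of Theorem \ref{minimal} still hold, but $f'$ also lies in a negative $F_4$, and minimality is lost:
\[
e_1e_3e_5\ \sim\ ff'e_5\ \sim\ f'f''e_6\ \sim\ e_2e_4e_6 .
\]
\end{example}

\begin{remark}
For $q\ge3$, Lemma \ref{twoF4} turns conditions (3) and (4) into a single one: each chord is crossed effectively by at most one other chord, and then the two form an $F_4$. Also, each exchange in the proof of Theorem \ref{minimal} keeps $q-2\ge1$ variables, so the fiber of a minimal $B_w$ has exactly two classes, the positive and the negative one. The case $q=2$ really is different. If the four vertices of $w$ span a complete graph, then its two chords lie in an $F_4$ of each sign, and the fiber consists of three pairwise coprime monomials.
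\end{remark}

\end{document}
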